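\documentclass[pre,aps,nofootinbib,notitlepage,10pt]{revtex4-2}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newlist{thmlist}{enumerate}{1}
\setlist[thmlist]{label=(\roman*),noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hA}{\mathcal{A}}
\newcommand{\hB}{\mathcal{B}}
\newcommand{\hY}{\mathcal{Y}}
\newcommand{\lin}[1]{\mathcal{L}(#1)}
\newcommand{\psd}[1]{\textnormal{Pos}(#1)}
\newcommand{\Tr}{\operatorname{Tr}}
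\newcommand{\TrA}{\Tr_{\hA}}
\newcommand{\TrB}{\Tr_{\hB}}
\newcommand{\dsw}{\tilde{\vartheta}}
\newcommand{\body}{\textnormal{TH}}

\begin{document}

\title{A short proof of the block structure theorem for weighted theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Stahlke extended the weighted Lov\'asz number to non-commutative graphs.
    His main theorem describes what happens to this quantity when the vertex algebra of a graph
    is replaced by the scalars.
    We give a short proof, valid for every vertex algebra and every positive semidefinite weight.
    Both sides of his identity are shown to equal one eigenvalue minimization, which involves only
    the edges of the graph.
    Feasible solutions are carried in one direction by conjugating with a single operator, and in
    the other by conjugating with its left inverse.
    No group averaging, semidefinite duality, or limiting argument is needed.

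    The same operator also gives short proofs of his duality relations between a graph and its
    complement.
\end{abstract}

\maketitle

\section{Introduction}

Lov\'asz's $\vartheta$ function~\cite{lovasz} bounds the Shannon capacity of a graph and can be
computed by minimizing a largest eigenvalue.
Its vertex-weighted version, studied by Gr\"otschel, Lov\'asz, and Schrijver~\cite{gls}
(see also~\cite{knuth}), obeys the duality relation
$\vartheta(G,w)\,\vartheta(\overline{G},x) \ge \langle w,x \rangle$.
Duan, Severini, and Winter~\cite{dsw} defined a counterpart $\dsw$ of $\vartheta$ for
non-commutative graphs, which are subspaces of operators.
Other counterparts appear in~\cite{btw,ags}.

Stahlke~\cite{stahlke} gave $\dsw$ a matrix weight and carried the duality relation over to this
setting.
Here a graph $S$ on an $n$-dimensional space comes with an algebra $S_0 \subseteq S$ of
``vertices'', and complementation depends on that algebra.
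The theory rests on the identity
\begin{align}
    \dsw(S/S_0 + \C I, W) = \dsw(S, n\Psi(W)),
    \label{eq:intro}
\end{align}
in which $\Psi$ is a blockwise partial trace determined by $S_0$.
This is~\cite[lemma 25]{stahlke}, the main theorem proved in appendix A of that paper.
That proof, the only one we know of, runs through nine auxiliary statements.
One inequality is obtained by Haar averaging followed by several corrections to the averaged
solution, and the other by a sum over generalized Pauli operators.
Alternate forms of $\dsw$ are used along the way, and singular weights are reached by continuity.

We prove~\eqref{eq:intro} directly from the definition of $\dsw$.
The idea is to let the auxiliary space in that definition grow.
If $\ket{w}$ purifies $W$ then $\Psi(W)$ has the purification $K\ket{w}$, where $K$ is the column
formed by an orthonormal basis of $S_0$.
This $K$ has a left inverse, and conjugating by these two operators shows that
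\begin{align}
    \dsw(S,\Psi(W)) =
    \min\{ \lambda : T \in (S/S_0) \ot \lin{\hB},\ \lambda I + T \ge \proj{w} \}.
    \label{eq:intro_edge}
\end{align}
The right side sees only the edge space $S/S_0$.
The two graphs in~\eqref{eq:intro} have the same edge space, so~\eqref{eq:intro} follows.

The tools are old.
The operator $K$ is a Stinespring dilation~\cite{stinespring} of $\Psi$,
lemma~\ref{lem:purify}(i) is Douglas's factorization lemma~\cite{douglas}, and
lemma~\ref{lem:split} is a finite dimensional inequality of Pimsner--Popa type~\cite{pp}.
(A different link between that inequality and $\vartheta$ is developed in~\cite{ags}.)
We prove each of these in the form needed.
The closest earlier argument is the Pauli half of Stahlke's proof, which conjugates by a sum of
terms $V \ot V^T$ over an orthogonal basis of $S_0$.
Our conjugation by $K$ is a variant of it.
What we add is the formula~\eqref{eq:intro_edge} and the observation that this one step can be
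reversed, which removes the longer half of the proof altogether.

Definitions are collected in section~\ref{sec:notation}, purifications are treated in
section~\ref{sec:purify}, and~\eqref{eq:intro} is proved in section~\ref{sec:block}.
Section~\ref{sec:duality}, which that proof does not use, derives the duality relations.
No result of~\cite{stahlke} is assumed anywhere.

\section{Notation and basic definitions}
\label{sec:notation}

All Hilbert spaces are complex and of finite dimension.
We fix $\hA$, with $n = \dim(\hA)$, and use $\hB, \hB'$ for auxiliary spaces of any dimension.
We write $\lin{\hA}$ and $\lin{\hB \to \hB'}$ for spaces of linear maps, $\psd{\hA}$ for the positive
semidefinite cone, and $\norm{\cdot}$ for the operator norm.
Orthogonality of operators refers to the inner product $\Tr(M^\dag N)$, and
$S/S_0$ means $S \cap S_0^\perp$.

With orthonormal bases fixed, each vector of $\hA \ot \hB$ is
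$\ket{M} = \sum_{jk} M_{jk} \ket{j} \ot \ket{k}$ for a unique matrix $M$, and
\begin{align}
    \TrB \proj{M} = M M^\dag,
    \qquad
    (I \ot C)\ket{M} = \ket{M C^T}.
    \label{eq:vec}
\end{align}
A vector $\ket{w} \in \hA \ot \hB$ \emph{purifies} $W$ if $\TrB \proj{w} = W$.
For instance, $\ket{\sqrt{W}}$ does.
The next definition combines those of~\cite{dsw} and~\cite[definition 8]{stahlke}.

\begin{definition}
    A subspace $S \subseteq \lin{\hA}$ that contains $I$ and is closed under adjoints is called a
    \emph{non-commutative graph}.
    For $W \in \psd{\hA}$, take $\dim(\hB) = n$ and $\ket{w} = \ket{\sqrt{W}}$ and set
    \begin{align}
        \dsw(S,W) = \min\{ \lambda : Y \in S \ot \lin{\hB},\ \TrA Y \le \lambda I,\ Y \ge \proj{w} \}.
        \label{eq:def}
    \end{align}
\end{definition}

The minimum exists, since large multiples of $I$ are feasible and a bound on $\lambda$ confines $Y$
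to a compact set.
It is positive unless $W = 0$, and $\dsw(S,tW) = t\,\dsw(S,W)$ for $t \ge 0$.
Vertex algebras come from the arXiv version of~\cite{dsw}.

\begin{definition}
    Let $S_0 \subseteq \lin{\hA}$ be a $C^*$-algebra containing $I$.
    An \emph{$S_0$-graph} is a non-commutative graph $S \supseteq S_0$ that is an $S_0$-bimodule,
    meaning $S_0 S S_0 \subseteq S$.
    Its \emph{edge space} is $E = S/S_0$ and its \emph{complement} is $S^c = S^\perp + S_0$.
\end{definition}

Because $\Tr(M^\dag A N B) = \Tr((A^\dag M B^\dag)^\dag N)$, the orthogonal complement of a bimodule
is a bimodule.
Hence $E$ and $S^\perp$ are bimodules, both closed under adjoints.
Thus $S^c$ is an $S_0$-graph with edge space $S^\perp$, and $S^{cc} = S$.
Elements of $E$ are trace free, since $I \in S_0$.
We will repeatedly use that, for a bimodule $\mathcal{M}$,
\begin{align}
    T \in \mathcal{M} \ot \lin{\hB}, \quad G \in S_0 \ot \lin{\hB \to \hB'}
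    \quad\implies\quad
    G T G^\dag \in \mathcal{M} \ot \lin{\hB'}.
    \label{eq:absorb}
\end{align}

Like any finite dimensional $C^*$-algebra, $S_0$ splits into blocks, as does its commutant $S_0'$:
\begin{align}
    \hA = \bigoplus_i \hA_i \ot \hY_i,
    \qquad
    S_0 = \bigoplus_i \lin{\hA_i} \ot I_{\hY_i},
    \qquad
    S_0' = \bigoplus_i I_{\hA_i} \ot \lin{\hY_i}.
\end{align}
Writing $P_i$ for the projector onto the $i$th block, we follow~\cite[definition 23]{stahlke} in
setting
\begin{align}
    \Psi(W) = \sum_i \frac{1}{\dim(\hY_i)}\, I_{\hA_i} \ot \Tr_{\hA_i}(P_i W P_i),
    \qquad
    D = \sum_i \frac{\dim(\hY_i)}{\dim(\hA_i)}\, P_i.
    \label{eq:psi}
\end{align}
The map $\Psi$ takes values in $S_0'$, and $D$ is a positive definite element of $S_0 \cap S_0'$.
Every non-commutative graph is a $\C I$-graph, and for that algebra $\Psi(W) = W/n$ and $D = nI$.

\section{Purifying the weight}
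\label{sec:purify}

Nothing in~\eqref{eq:def} requires the particular vector $\ket{\sqrt{W}}$, or that $\hB$ have
dimension $n$.

\begin{lemma}
    \label{lem:purify}
    Let $\ket{w} \in \hA \ot \hB$ purify $W$ and let $\ket{x} \in \hA \ot \hB'$ purify $X$.
    \begin{thmlist}
        \item $W \le X$ if and only if $\ket{w} = (I \ot C)\ket{x}$ for some $C$ with
            $\norm{C} \le 1$.
        \item Formula~\eqref{eq:def} holds for every purification $\ket{w}$ of $W$, and
            $W \le X$ implies $\dsw(S,W) \le \dsw(S,X)$.
    \end{thmlist}
\end{lemma}
\begin{proof}
    (i): Write $\ket{w} = \ket{M}$ and $\ket{x} = \ket{N}$, and use~\eqref{eq:vec}.
    If $M = N C^T$ with $\norm{C} \le 1$ then $M M^\dag \le N N^\dag$.
    Conversely, $M M^\dag \le N N^\dag$ puts the range of $M$ inside that of $N$.
    So $M = N C^T$ for $C^T = N^+ M$, where $N^+$ is the pseudoinverse, and
    $C^T (C^T)^\dag \le (N^+ N)(N^+ N)^\dag \le I$.

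    (ii): Let $W \le X$ and take $C$ from (i).
    If $(\lambda, Y)$ is feasible in~\eqref{eq:def} for the vector $\ket{x}$, then
    $(\lambda, (I \ot C) Y (I \ot C)^\dag)$ is feasible for $\ket{w}$.
    When $W = X$ this works in both directions, so all purifications admit the same values of
    $\lambda$.
    The general case gives monotonicity.
\end{proof}

\section{Proof of the block structure theorem}
\label{sec:block}

Fix an $S_0$-graph $S$ with edge space $E$.
List as $F_1, \dots, F_d$ the operators $\dim(\hY_i)^{-1/2} \ket{a}\bra{b} \ot I_{\hY_i}$,
where $i$ runs over the blocks and $\ket{a}, \ket{b}$ over an orthonormal basis of $\hA_i$.
They form an orthonormal basis of $S_0$, and summing over $a$ and $b$ gives
\begin{align}
    \sum_\alpha F_\alpha W F_\alpha^\dag = \Psi(W),
    \qquad
    \sum_\alpha F_\alpha^\dag F_\alpha = D^{-1}.
    \label{eq:kraus}
\end{align}
For any auxiliary space $\hB$, stack these operators into
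\begin{align}
    K = \sum_\alpha F_\alpha \ot I_\hB \ot \ket{\alpha}
    \ \in\ S_0 \ot \lin{\hB \to \hB \ot \C^d}.
\end{align}
Note that $K (D \ot I) = (D \ot I) K$, because $D$ commutes with $S_0$.

\begin{lemma}
    \label{lem:K}
    The operator $K$ has the following properties.
    \begin{thmlist}
        \item If $\ket{w}$ purifies $W$ then $K\ket{w}$ purifies $\Psi(W)$.
        \item $K^\dag K = D^{-1} \ot I$ and $\TrA(K K^\dag) = I$.
        \item Each $G \in S_0 \ot \lin{\hB}$ factors as $G = (I \ot C) K$, with
            $C C^\dag = \TrA(G G^\dag)$.
    \end{thmlist}
\end{lemma}
\begin{proof}
    Item (i) and the first half of (ii) restate~\eqref{eq:kraus}.
    The second half of (ii) restates $\Tr(F_\alpha F_\beta^\dag) = \delta_{\alpha\beta}$.
    For (iii), expand $G = \sum_\alpha F_\alpha \ot G_\alpha$ and put
    $C = \sum_\alpha G_\alpha \ot \bra{\alpha}$.
    Then $G = (I \ot C) K$, and $\TrA(G G^\dag) = C \TrA(K K^\dag) C^\dag = C C^\dag$.
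\end{proof}

The one estimate we need says that the vertex part of a positive operator is controlled by its
partial trace.
For a classical graph it reduces to the remark that each diagonal block is at most the sum of all
of them.

\begin{lemma}
    \label{lem:split}
    Let $Y \in S \ot \lin{\hB}$ be positive semidefinite, and write $Y = R + T$ with
    $R \in S_0 \ot \lin{\hB}$ and $T \in E \ot \lin{\hB}$.
    Then $\TrA R = \TrA Y$ and
    \begin{align}
        0 \le R \le D^{-1} \ot \TrA Y.
    \end{align}
\end{lemma}
\begin{proof}
    We have $\TrA T = 0$ since $E$ is trace free, and $R$ is Hermitian since $S_0$ and $E$ are closed
    under adjoints.
    The projector $Q$ onto the negative eigenspaces of $R$ is a polynomial in $R$, so it lies in
    $S_0 \ot \lin{\hB}$ and is orthogonal to $T$.
    Then $\Tr(QR) = \Tr(QY) \ge 0$, which forces $Q = 0$.
    So $R \ge 0$.

    By lemma~\ref{lem:K}(ii), $(\sqrt{D} \ot I) K$ is an isometry, and hence
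    $K K^\dag \le D^{-1} \ot I$.
    Lemma~\ref{lem:K}(iii) applied to $\sqrt{R}$ now gives
    $R = (I \ot C) K K^\dag (I \ot C)^\dag \le D^{-1} \ot C C^\dag = D^{-1} \ot \TrA R$.
\end{proof}

\begin{theorem}
    \label{thm:edge}
    Let $S$ be an $S_0$-graph with edge space $E$, and let $\ket{w} \in \hA \ot \hB$ purify
    $W \in \psd{\hA}$.
    Then
    \begin{align}
        \dsw(S, \Psi(W)) =
        \min\{ \lambda : T \in E \ot \lin{\hB},\ \lambda I + T \ge \proj{w} \}.
        \label{eq:edge}
    \end{align}
\end{theorem}
\begin{proof}
    By lemmas~\ref{lem:purify}(ii) and~\ref{lem:K}(i), the left side can be computed
    from~\eqref{eq:def} using the vector $K\ket{w}$ and the space $\hB' = \hB \ot \C^d$.
    We check that the two programs admit the same values of $\lambda$.

    Suppose $\lambda I + T \ge \proj{w}$, and put $Y = K(\lambda I + T)K^\dag \ge K\proj{w}K^\dag$.
    By~\eqref{eq:absorb}, $Y \in S \ot \lin{\hB'}$ and $K T K^\dag \in E \ot \lin{\hB'}$.
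    Therefore $\TrA Y = \lambda \TrA(K K^\dag) = \lambda I$, and $(\lambda, Y)$ is feasible.

    Conversely, suppose $Y \in S \ot \lin{\hB'}$ has $\TrA Y \le \lambda I$ and
    $Y \ge K\proj{w}K^\dag$.
    Lemma~\ref{lem:split}, applied on $\hB'$, provides $T \in E \ot \lin{\hB'}$ with
    \begin{align}
        \lambda D^{-1} \ot I + T \ge K \proj{w} K^\dag.
        \label{eq:before}
    \end{align}
    The operator $L = (D \ot I) K^\dag$ satisfies $LK = I$ and $(D^{-1} \ot I) L^\dag = K$.
    Conjugating~\eqref{eq:before} by $L$ thus gives $\lambda I + L T L^\dag \ge \proj{w}$,
    and $L T L^\dag \in E \ot \lin{\hB}$ by~\eqref{eq:absorb}.
\end{proof}

Stahlke's main theorem is obtained by applying this twice.

\begin{theorem}[{\cite[lemma 25]{stahlke}}]
    \label{thm:main}
    For every $S_0$-graph $S$ and every $W \in \psd{\hA}$,
    \begin{align}
        \dsw(S/S_0 + \C I, W) = \dsw(S, n\Psi(W)).
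    \end{align}
    Consequently the left side depends only on the orthogonal projection of $W$ onto $S_0'$.
\end{theorem}
\begin{proof}
    The $S_0$-graph $S$ and the $\C I$-graph $E + \C I$ both have edge space $E$, so the right side
    of~\eqref{eq:edge} is the same for both.
    Equating the left sides gives $\dsw(S, \Psi(W)) = \dsw(E + \C I, W/n)$.
    Now multiply by $n$.

    If $M \perp S_0'$ then $\Tr_{\hA_i}(P_i M P_i)$ is orthogonal to all of $\lin{\hY_i}$ for each
    $i$, so $\Psi(M) = 0$.
    This gives the last claim.
\end{proof}

This completes the proof of~\eqref{eq:intro}.
We pause for two examples in which $\hB$ is taken smaller than $\hA$.

\begin{example}
    For a classical graph $G$, let $S$ be spanned by the $\ket{j}\bra{k}$ with $j,k$ equal or
    adjacent, and let $S_0$ be the diagonal matrices.
    Given vertex weights $p_j \ge 0$, take $\hB = \C$ and $\ket{w} = \sum_j \sqrt{p_j} \ket{j}$,
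    so that $\Psi(W) = \operatorname{diag}(p)$.
    Then~\eqref{eq:edge} is the eigenvalue program defining the classical $\vartheta(G,p)$, and we
    recover $\dsw(S, \operatorname{diag}(p)) = \vartheta(G,p)$, which is~\cite[theorem 9]{stahlke}.
\end{example}

\begin{example}
    \label{ex:small}
    More generally, let $X = \bigoplus_i I_{\hA_i} \ot X_i \in S_0'$ be positive semidefinite, and
    let $\hB$ have dimension $m = \max_i \lceil \dim(\hY_i)/\dim(\hA_i) \rceil$.
    As $\dim(\hA_i \ot \hB) \ge \dim(\hY_i)$, there is a vector in $\hA_i \ot \hY_i \ot \hB$ whose
    marginal on $\hY_i$ is $\dim(\hY_i) X_i$.
    The sum of these vectors purifies a $W$ with $\Psi(W) = X$.
    So~\eqref{eq:edge} computes $\dsw(S,X)$ using matrices of order $nm$ in place of $n^2$.
\end{example}

\section{Duality}
\label{sec:duality}

We turn to the duality relations for which theorem~\ref{thm:main} was
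designed~\cite[theorems 19, 29, and 32]{stahlke}.
The first of them needs a separating hyperplane, together with a rescaling on $\hB$ of the kind used
in~\cite{lovasz,dsw} and in~\cite[section IV]{stahlke}.

\begin{theorem}
    \label{thm:dual}
    For every $S_0$-graph $S$ and every $W \in \psd{\hA}$,
    \begin{align}
        \dsw(S^c, \Psi(W)) = \max\{ \Tr(WX) : X \ge 0,\ \dsw(S,X) \le 1 \}.
    \end{align}
\end{theorem}
\begin{proof}
    Call the left side $\lambda$ and let $\ket{w} = \ket{\sqrt{W}}$.
    By theorem~\ref{thm:edge}, $\lambda$ is the least number such that $\lambda I + T \ge \proj{w}$
    for some $T \in S^\perp \ot \lin{\hB}$.
    If $\ket{x} = \ket{N} \in \hA \ot \hB$ purifies $X$ then
    $\bra{w} I \ot C \ket{x} = \Tr(\sqrt{W} N C^T)$, so the Cauchy--Schwarz inequality and its
    equality case give
    \begin{align}
        \Tr(WX) = \max\{ |\bra{w} I \ot C \ket{x}|^2 : C \in \lin{\hB},\ \Tr(C^\dag C) \le 1 \}.
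        \label{eq:cs}
    \end{align}

    Suppose $\dsw(S,X) \le 1$, witnessed by $Y \ge \proj{x}$, and let $C$ attain~\eqref{eq:cs}.
    Then $Z = (I \ot C) Y (I \ot C)^\dag$ is a positive semidefinite element of $S \ot \lin{\hB}$
    with $\Tr Z \le 1$.
    Hence, for an optimal $T$,
    \begin{align}
        \Tr(WX) \le \bra{w} Z \ket{w} \le \Tr(Z(\lambda I + T)) = \lambda \Tr Z \le \lambda.
    \end{align}

    It remains to attain $\lambda$, and we may assume $\lambda > 0$.
    By minimality of $\lambda$, the affine space of operators $\lambda I + T - \proj{w}$, with
    $T \in S^\perp \ot \lin{\hB}$ Hermitian, misses the open cone of positive definite operators.
    A separating hyperplane yields $Z \in S \ot \lin{\hB}$ with $Z \ge 0$, $\Tr Z = 1$, and
    $\bra{w} Z \ket{w} \ge \lambda$.
    Let $C = \sqrt{\TrA Z}$ and $Y = (I \ot C^+) Z (I \ot C^+) \in S \ot \lin{\hB}$, so that
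    $\TrA Y \le I$.
    As $Z \ge 0$ vanishes on $\hA \ot \ker C$, we have $Z = (I \ot C) Y (I \ot C)$.
    Put
    \begin{align}
        \ket{u} = (I \ot C)\ket{w},
        \qquad
        \ket{x} = \frac{Y\ket{u}}{\sqrt{\bra{u} Y \ket{u}}},
        \qquad
        X = \TrB \proj{x},
    \end{align}
    noting that $\bra{u} Y \ket{u} = \bra{w} Z \ket{w} \ge \lambda$.
    Cauchy--Schwarz gives $Y \ge \proj{x}$, so $\dsw(S,X) \le 1$ by lemma~\ref{lem:purify}(ii).
    Since $\Tr(C^\dag C) = 1$,~\eqref{eq:cs} gives
    $\Tr(WX) \ge |\langle u | x \rangle|^2 = \bra{u} Y \ket{u} \ge \lambda$.
\end{proof}

To put this in geometric terms, write
$\mathcal{C}^\sharp = \{ Z \ge 0 : \Tr(ZX) \le 1 \textrm{ for all } X \in \mathcal{C} \}$ for the
anti-blocker of $\mathcal{C} \subseteq \psd{\hA}$.
The theta body of $S$ is $\body(S) = \{ X \ge 0 : \dsw(S,X) \le 1 \}^\sharp$.

\begin{corollary}
    For every $S_0$-graph $S$ and every $W \in \psd{\hA}$, the following hold.
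    \begin{thmlist}
        \item $\dsw(S^\perp + \C I, W) = n \max\{ \Tr(WX) : X \ge 0,\ \dsw(S,X) \le 1 \}$.
        \item $\dsw(S,W) = \max\{ \Tr(WZ) : Z \ge 0,\ \dsw(S^c, \Psi(Z)) \le 1 \}$.
        \item $\body(S) = \{ Z \ge 0 : \dsw(S^c, \Psi(Z)) \le 1 \}$ and
            $\body(S)^\sharp = \{ X \ge 0 : \dsw(S,X) \le 1 \}$.
    \end{thmlist}
\end{corollary}
\begin{proof}
    (i): This is theorem~\ref{thm:dual} for the algebra $\C I$.

    (ii): Apply (i) to the $\C I$-graph $S^\perp + \C I$, whose complement is $S$, and substitute
    $Z = nX$.
    The constraint becomes $\dsw(S^\perp + \C I, Z/n) \le 1$, and by theorem~\ref{thm:main} its left
    side equals $\dsw(S^c, \Psi(Z))$.

    (iii): The first equality is theorem~\ref{thm:dual}, and the second then follows from (ii).
\end{proof}

Next we show that any weight can be raised into the commutant at no cost.
In~\cite{stahlke} this is deduced from Lagrange duality for convex corners.
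With $K$ in hand, the larger weight can simply be written down.

\begin{theorem}
    \label{thm:commutant}
    For every $S_0$-graph $S$ and every $W \in \psd{\hA}$,
    \begin{align}
        \dsw(S,W) = \min\{ \dsw(S,X) : X \in S_0',\ X \ge W \}.
    \end{align}
    In particular, every element of $\body(S)^\sharp$ is dominated by one in
    $\body(S)^\sharp \cap S_0'$.
\end{theorem}
\begin{proof}
    By monotonicity it is enough to exhibit one $X \ge W$ in $S_0'$ with
    $\dsw(S,X) \le \dsw(S,W)$, and we may assume $W \ne 0$.
    Let $(\lambda, Y)$ be optimal in~\eqref{eq:def}, and split $Y = R + T$ as in
    lemma~\ref{lem:split}.
    The pseudoinverse $N$ of $\sqrt{R}$ and the projector $Q$ onto $\ker R$ are polynomials in $R$, so
    both lie in $S_0 \ot \lin{\hB}$.
    Set $\ket{h} = N\ket{w}$, $H = \TrB \proj{h}$, and $X = \lambda \Psi(H) \in S_0'$.

    We have $\proj{h} \le NYN \le I + NTN$ with $NTN \in E \ot \lin{\hB}$.
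    Theorem~\ref{thm:edge} gives $\dsw(S, \Psi(H)) \le 1$, that is, $\dsw(S,X) \le \lambda$.

    Also $\bra{w} Q \ket{w} \le \Tr(QY) = \Tr(QR) = 0$, so $\ket{w} = \sqrt{R}\ket{h}$.
    By lemma~\ref{lem:K}(iii) this equals $(I \ot C) K \ket{h}$, where
    $C C^\dag = \TrA R \le \lambda I$.
    Since $\sqrt{\lambda}\, K\ket{h}$ purifies $X$, lemma~\ref{lem:purify}(i) gives $W \le X$.
\end{proof}

Combining the last two theorems gives the product form of duality.
It specializes to the inequality of~\cite{gls} when $S_0$ and the weights are diagonal, and to
that of~\cite[theorem 19]{stahlke} when $S_0 = \C I$.

\begin{theorem}[{\cite[theorem 32]{stahlke}}]
    For every $S_0$-graph $S$ and all $V, W \in \psd{\hA}$,
    \begin{align}
        \dsw(S,V)\, \dsw(S^c,W) \ge \Tr(V \sqrt{D}\, W \sqrt{D}).
        \label{eq:product}
    \end{align}
    Given either weight in $S_0'$, some nonzero choice of the other in $S_0'$ makes this an equality.
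\end{theorem}
\begin{proof}
    First let $W \in S_0'$.
    By~\eqref{eq:psi} we have $\Psi(\sqrt{D}\, W \sqrt{D}) = W$, so theorem~\ref{thm:dual} reads
    \begin{align}
        \dsw(S^c,W) = \max\{ \Tr(V \sqrt{D}\, W \sqrt{D}) : V \ge 0,\ \dsw(S,V) \le 1 \}.
    \end{align}
    Rescaling $V$ gives~\eqref{eq:product}.
    By theorem~\ref{thm:commutant} the maximum is attained at some $V \in S_0'$, and this $V$ gives
    equality in~\eqref{eq:product}.
    It is nonzero if $W \ne 0$, while for $W = 0$ we can take $V = I$.

    For general $W$, theorem~\ref{thm:commutant} applied to $S^c$ lets us raise $W$ into $S_0'$.
    This leaves the left side of~\eqref{eq:product} unchanged and cannot decrease the right side,
    so~\eqref{eq:product} always holds.
    Finally, the roles of $V$ and $W$ can be exchanged, because $S^{cc} = S$ and the right side is
    symmetric in them.
\end{proof}

\section{Conclusion and open questions}

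The weighted theta function of an $S_0$-graph, evaluated at $\Psi(W)$, is a function of the edge
space and of $W$ alone.
Both the block structure theorem and the duality relations come from this fact.

We have not revisited the results of~\cite{stahlke} on facets and perfect graphs.
Do the small purifications of example~\ref{ex:small} help in studying the facets of $\body(S)$?
One may also ask whether the theta functions of~\cite{btw} admit a formula like~\eqref{eq:edge}.
Our argument relies on being free to enlarge $\hB$, so it does not apply to them as it stands.

\end{document}
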